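\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{\operatorname{PGL}}

\title[Maximal superelliptic curves]{A Classification of Maximal Superelliptic Curves with Large Cyclic Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the curves $y^n=f(x)$ that are maximal over $\F_{p^2}$ and
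have enough cyclic symmetry, without fixing a family of polynomials in
advance. A maximal hyperelliptic curve of genus $g$ with at least $60p/g$
automorphisms is geometrically $y^2=x^d+1$ or $y^2=x^d+x$. More generally,
let $f$ be squarefree of degree $d\geq3$. If $n^2>2d(p+1)$, or if $f$
factors through a power or a Chebyshev polynomial of degree at least
$30p/(d-1)$, then maximality forces $f$ to be $x^d+1$, $x^d+x$ or the
Chebyshev polynomial $\varphi_d$, up to a change of coordinates. All the
resulting curves are covered by the Hermitian curve. For Kummer covers of
an arbitrary base curve, we show that maximality in degree $n\gg\sqrt p$
forces a lift with complex multiplication, up to a factor of bounded
dimension. The proofs use only the vanishing of the Cartier operator.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A curve of genus $g$ over $\F_{p^2}$ has at most $p^2+1+2gp$ rational
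points, and it is called maximal when equality holds. Explicit maximal
curves are usually found by choosing a family with complex multiplication
and determining the primes at which it is maximal. This paper treats the
converse question: for which polynomials $f$ can a curve $y^n=f(x)$ be
maximal at all?

Three families recur in the literature. They are given by
\begin{equation}\label{eq:three}
 x^d+1,\qquad x^d+x,\qquad\varphi_d(x),
\end{equation}
where $\varphi_d(z+z^{-1})=z^d+z^{-d}$. For $y^2=\varphi_d(x)$, Tafazolian
and Top \cite{TT} recently found all finite fields over which the curve is
maximal; see also \cite{Valentini,DTT}. We show that in a wide range there
is no fourth family.

Put $k=\overline\F_p$. A curve over $k$ is superspecial if its Jacobian is
isomorphic to a product of supersingular elliptic curves. Curves that are
maximal or minimal over $\F_{p^2}$ are superspecial, and we work under this
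weaker hypothesis. Ekedahl \cite{Ekedahl} proved that a superspecial curve
has $g\leq p(p-1)/2$, and $g\leq(p-1)/2$ if it is hyperelliptic.

The known general classification theorems need a very large genus or a
very large group. Ma and Wang \cite{MW} classify the maximal curves over
$\F_{q^2}$ of genus at least about $q^{5/3}/2$. Bartoli, Montanucci and
Torres \cite{BMT} show that a maximal curve over $\F_{p^2}$ with more than
$84(g-1)$ automorphisms is a quotient of the Hermitian curve. The result
closest to ours concerns a single one-parameter family: Morita
\cite[Theorem~B]{Morita} proved that if $y^2=(x^m-1)(x^m-\lambda)$ is
superspecial and $\lambda\neq-1$, then $p>m(m-1)$. Our first theorem
applies to all hyperelliptic curves.

\begin{theorem}\label{thm:hyper}
Let $C/k$ be a superspecial hyperelliptic curve of genus $g\geq2$. If
\[
 g\cdot|\Aut(C)|\geq60p,
\]
then $C$ is isomorphic to $y^2=x^d+1$ or $y^2=x^d+x$ for some $d$, and it
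is covered by the Hermitian curve of degree $p+1$.
\end{theorem}

Thus every other superspecial hyperelliptic curve of genus at least
$\epsilon p$ has fewer than $60/\epsilon$ automorphisms. The order of
magnitude is optimal: the constant $60$ cannot be replaced by any number
below $1/2$ (Remark~\ref{rem:sharp}).

We call $f(x)$ and $cf(ax+b)$ equivalent, for $a,b,c\in k$ with $ac\neq0$.

\begin{theorem}\label{thm:super}
Let $f\in k[x]$ be squarefree of degree $d\geq3$, and let $n\geq2$ be prime
to $p$. Assume one of the following:
\begin{enumerate}
\item[(a)] $n^2>2d(p+1)$;
\item[(b)] $f$ has the form $F_0(x^m)$, $xF_0(x^m)$ or $F_0(\varphi_m(x))$,
where $F_0\in k[x]$ and $m(d-1)\geq30p$.
\end{enumerate}
Then $y^n=f(x)$ is superspecial if and only if $f$ is equivalent to one of
the polynomials \eqref{eq:three} and $p$ satisfies the corresponding
condition in Table~\ref{tab:complete}. In that case the curve is covered by
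the Hermitian curve and has a maximal model over $\F_{p^2}$.
\end{theorem}

In case (a) nothing is assumed about the shape of $f$, and the genus can be
as small as about $\sqrt{6p}$. Case (b) contains the family
$y^2=\varphi_d(x)+t$ of \cite{TTV}: for $d(d-1)\geq30p$, the Chebyshev
curve $t=0$ is its only possible superspecial member.

For an arbitrary base curve we do not obtain a list. We show instead that
complex multiplication, the usual tool for proving maximality, is also a
consequence of it.

\begin{theorem}\label{thm:CM}
For integers $g_0\geq0$ and $d\geq1$ there is a constant $c=c(g_0,d)$ with
the following property. Let $X/k$ be a curve of genus $g_0$, let
$f\in k(X)$ have degree $d$, and let $n\geq c\sqrt p$ be prime to $p$. If
$y^n=f$ defines a superspecial curve, then this curve is the reduction of a
curve over $\overline\Q$ whose Jacobian is isogenous to $A\times B$, where
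$A$ has complex multiplication and $\dim B\leq c$.
\end{theorem}

The constant $c$ is not made explicit. Our method also says nothing about
curves without symmetry, or about curves that become maximal only over
larger fields, such as those found in \cite{TT} for odd $d$ and
$p\equiv1\pmod4$.

\subsection*{Method}
On a superspecial curve all regular differentials are exact, and two exact
differentials satisfy a residue identity. A cyclic symmetry produces many
such identities, which all state that one rational function vanishes at
some point of $\F_p$. If there are more zeros than poles, that function is
zero. In case (b) this creates gaps in two power series. The gaps lower the
number of poles of the next rational function, and an induction ends with a
binomial. In case (a) we expand at the critical points of $f$ and obtain a
hypergeometric differential equation for $f$. On a general base curve, the
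same expansion gives linear relations between periods in characteristic
zero.

\subsection*{Relation to earlier methods}
Morita's proof is also a count of roots, applied to the determinant of a
three-term recurrence. Our rational function is the intersection form on
twisted de Rham cohomology \cite{CM}. Its vanishing on exact forms is close
to the orthogonality relations of Varchenko and Vologodsky \cite{VV}. The
expansion in Section~\ref{sec:critical} is an algebraic version of the
classical method of stationary phase.

\section{Preliminaries}\label{sec:prelim}

Curves are smooth, projective and connected, and an affine equation stands
for its smooth projective model.

\subsection{Exact differentials}
A rational differential is exact if and only if the Cartier operator kills
it. Hence exactness is unaffected by multiplication by a nonzero $p$-th
power and by separable extensions of the function field. A curve is
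superspecial if and only if all its regular differentials are exact
\cite[Theorem~4.1]{Nygaard}.

\begin{lemma}\label{lem:dual}
Let an abelian group of order prime to $p$ act on a superspecial curve $C$.
Then any character $\psi$ has the same multiplicity in $H^0(C,\Omega^1)$ as
$\psi^{-p}$.
\end{lemma}

\begin{proof}
On $H^1_{\rm dR}(C)$, Frobenius has kernel $H^0(C,\Omega^1)$. Its image is
the kernel of Verschiebung, which is again $H^0(C,\Omega^1)$ because $C$ is
superspecial. So Frobenius gives an equivariant $p$-linear bijection
$H^1(C,\mathcal O)\to H^0(C,\Omega^1)$. Now use Serre duality.
\end{proof}

In a local parameter $t$ at $P$, an exact differential $\eta$ has no terms
$t^{pi}\,dt/t$. We write $\int_P\eta$ for its termwise primitive.

\begin{lemma}\label{lem:residue}
If $\eta$ and $\eta^*$ are exact rational differentials, regular outside a
finite set $S$, then
\[
 \sum_{P\in S}\Res_P\Bigl(\eta^*\int_P\eta\Bigr)=0.
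\]
\end{lemma}

\begin{proof}
Write $\eta=dG$. At any point $P$, the series $G-\int_P\eta$ is a $p$-th
power, so its product with $\eta^*$ is exact and has no residue. Thus
$\Res_P(G\eta^*)=\Res_P(\eta^*\int_P\eta)$, and this is zero for
$P\notin S$. Apply the residue theorem to $G\eta^*$.
\end{proof}

\subsection{Kummer covers}
Let $f$ be a nonconstant function on a curve $X$ of genus $g_0$. Let $S$ be
its set of zeros and poles, and put $v_P=\ord_P(f)$. For $\alpha\in\Q$, let
$W(\alpha)$ be the space of differentials $\omega$ on $X$ that are regular
outside $S$ and satisfy
\[
 \ord_P(\omega)+1>\alpha v_P\qquad(P\in S).
\]
On the cover $X_n:y^n=f$, with $p\nmid n$, the form $y^{-\ell}\omega$ is
regular exactly when $\omega\in W(\ell/n)$. If $\nu$ is an integer with
$\nu\equiv-\ell/n\pmod p$, then $y^{-\ell}/f^\nu$ is a $p$-th power. So
when $X_n$ is superspecial,
\begin{equation}\label{eq:exact}
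 f^\nu\omega\ \text{ is exact for }\ \omega\in W(\ell/n),\quad
 \nu\equiv-\ell/n\pmod p.
\end{equation}

If $f\in k[x]$ is squarefree of degree $d$ and $0<\alpha<1$, then
$W(\alpha)$ has the basis $x^{i-1}dx$ with $0<i<\alpha d$. For
$\alpha=\ell/n$ its dimension is $d_\ell=\lceil\ell d/n\rceil-1$.

\begin{lemma}\label{lem:interval}
\begin{enumerate}
\item If $1\leq K<N/2$ and multiplication by $u$ maps
$\{1,\dots,K\}\subset\Z/N\Z$ into itself, then $u\equiv1\pmod N$.
\item If $f\in k[x]$ is squarefree of degree $d\geq3$ and $y^n=f(x)$ is
superspecial, then $n\mid p+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may take $1\leq u\leq K$. If $u>1$, the least $j$ with $ju>K$
satisfies $j\leq K$ and $ju\leq2K<N$, a contradiction.

For (2), Lemma~\ref{lem:dual} shows that $d_\ell$ is invariant under
$\ell\mapsto-p\ell\bmod n$. If $n\leq d$, the numbers $d_1,\dots,d_{n-1}$
are distinct, so $-p\equiv1$. If $n>d$, then $d_\ell=0$ exactly for
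$\ell\leq n/d$, and (1) applies.
\end{proof}

\section{Composite polynomials}\label{sec:composite}

Let $F\in k[u]$ be squarefree of degree $r\geq1$ with $F(0)=1$, and let
$0\leq\nu<p$. Write
\[
 F^\nu=\sum_{j\geq0}b_ju^j,\qquad F^{-\nu-1}=\sum_{j\geq0}b_j^*u^j.
\]
Let $A$ and $A^*$ be the sets of $\mu\in\F_p$ for which $u^\mu F^\nu du/u$,
respectively $u^\mu F^{-\nu-1}du/u$, is exact. For $0\leq t<p$, put
\[
 N(t)=\#\{0\leq j\leq t:b_jb^*_{t-j}\neq0\},\qquad
 R(t)=\#\{\mu\in A:-t-\mu\in A^*\}.
\]

\begin{lemma}\label{lem:size}
We have $|A^*|\leq\nu$ and $|A|\leq p-1-\nu$.
\end{lemma}

\begin{proof}
At a root $\rho$ of $F$, the residue of $u^\mu F^{-\nu-1}du/u$ is
$\rho^\mu$ times a polynomial in $\mu$ of degree exactly $\nu$. This
polynomial vanishes on $A^*$. For $A$, argue in the same way with
$F^{\nu-p}$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Either $N(t)=0$ or $N(t)>R(t)$.
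\end{lemma}

\begin{proof}
Let $\mu$ be an integer representing a class counted by $R(t)$. Apply
Lemma~\ref{lem:residue} to
\[
 \eta=u^\mu F^\nu\frac{du}u,\qquad
 \eta^*=u^{-t-\mu}F^{-\nu-1}\frac{du}u.
\]
At a root of $F$, the primitive of $\eta$ vanishes to order $\nu+1$, so
there is no residue. At infinity, $\eta^*\int\eta$ is $O(u^{-t-r})\,du/u$,
so again there is none. The residue at $0$ therefore vanishes:
\[
 \sum_{b_jb^*_{t-j}\neq0}\frac{b_jb^*_{t-j}}{j+\mu}=0.
\]
No denominator is zero, since $\eta$ is exact. As a rational function of
$\mu$, the left side has $N(t)$ distinct simple poles and vanishes at
infinity. If $N(t)>0$, it has at most $N(t)-1$ zeros in $k$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $L\geq0$. If $N$ vanishes at $t+1,\dots,t+L$, or at $t-L,\dots,t-1$,
then $N(t)\leq t/(L+1)+1$.
\end{lemma}

\begin{proof}
If $j$ and $j+\delta$ both contribute to $N(t)$, then
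$b_{j+\delta}b^*_{t-j}\neq0$ and $b_jb^*_{t-j-\delta}\neq0$. Hence
$N(t+\delta)$ and $N(t-\delta)$ are both nonzero. So distinct contributing
indices differ by at least $L+1$.
\end{proof}

\begin{lemma}\label{lem:binomial}
Let $r\geq2$. Suppose that $N$ vanishes at $t_0,\dots,t_0+r-2$, and that
$R(t)>t$ for one of these values of $t$. Then $F=1+cu^r$ for some $c\in k$.
\end{lemma}

\begin{proof}
Since $b_0=b_0^*=1$, we have $t_0\geq1$ and
$b^*_{t_0}=\dots=b^*_{t_0+r-2}=0$. Suppose that $b^*_{t_0-1}=0$ as well.
Then $G=\sum_{j\leq t_0-2}b^*_ju^j$ is nonzero and congruent to
$F^{-\nu-1}$ modulo $u^{t_0+r-1}$. The polynomial $FG'+(\nu+1)F'G$ is
divisible by $u^{t_0+r-2}$ and has smaller degree, so it is zero. Thus
$GF^{\nu+1}$ is a $p$-th power, and a root of $F$ has multiplicity at least
$p-1-\nu\geq|A|>t_0$ in $G$. This is impossible.

So $b^*_{t_0-1}\neq0$, which forces $b_1=\dots=b_{r-1}=0$. Since
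$\nu\geq|A^*|\geq1$, the congruence $F^\nu\equiv1\pmod{u^r}$ gives
$F\equiv1\pmod{u^r}$.
\end{proof}

\begin{proposition}\label{prop:b}
In case \emph{(b)} of Theorem~\ref{thm:super}, suppose that $y^n=f(x)$ is
superspecial. Then $d\geq30$, and $f$ is a scalar multiple of $x^d+c$,
$x^d+cx$ or $\varphi_d(x)$, with $c\neq0$.
\end{proposition}

\begin{proof}
Put $\alpha=\lfloor n/2\rfloor/n$ and $\alpha^*=1-\alpha$; both are at
least $1/3$. Choose $0\leq\nu<p$ with $\nu\equiv-\alpha$, so that
$-\nu-1\equiv-\alpha^*\pmod p$.

First apply Lemma~\ref{lem:size} to a normalized translate of $f$. By
\eqref{eq:exact}, the sets $A$ and $A^*$ contain the classes of the
integers in $(0,\alpha d)$ and $(0,\alpha^*d)$, respectively. Both sets are
proper subsets of $\F_p$, so $d-2\leq|A|+|A^*|\leq p-1$. Hence
$30\leq m\leq d\leq p+1$. Also $p\nmid m$, because $f$ is squarefree.

After scaling, we can write
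\[
 f=z^{-\delta}F(z^m),\qquad F(0)=1.
\]
For the first two forms of $f$, take $z=x$ and $\delta=0$ or $-1$. For the
third, take $x=z+z^{-1}$, $\delta=d$ and $F(u)=u^{\deg F_0}F_0(u+u^{-1})$.
In each case $F$ is squarefree; in the third this uses $F_0(\pm2)\neq0$,
which holds because $\varphi_m\mp2$ has a multiple root. Put $r=\deg F$ and
$D=mr$, so that $d-1\leq D\leq2d$. We must show that $F=1+cu^r$, and we may
assume $r\geq2$.

We claim that $z^if^\nu dz/z$ is exact whenever
\begin{equation}\label{eq:range}
 0<i+\delta\alpha<\alpha D,\qquad m\nmid2i.
\end{equation}
For $z=x$ this is \eqref{eq:exact}. In the Chebyshev case,
\eqref{eq:exact} shows that $(z^i-z^{-i})f^\nu dz/z$ is exact for
$|i|<\alpha d$. The substitution $z\mapsto\zeta_mz$ fixes $f$ and separates
the two terms when $m\nmid2i$. This proves the claim. With $u=z^m$, it
gives $(i+\delta\alpha)/m\in A$. Likewise $(i^*+\delta\alpha^*)/m\in A^*$
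if $i^*$ satisfies \eqref{eq:range} with $\alpha^*$ in place of $\alpha$.

List the integers $s\equiv2p\pmod m$ as $s_0,s_1,\dots$ in order of
increasing distance from $D/2$. Fix $0\leq L\leq r-2$, and put
\[
 s=s_L,\qquad t=\frac{2p-s}m,\qquad Y=\frac{(r-L-1)m}3\geq10.
\]
Since $|s-D/2|\leq(L+1)m/2$, we have $\min(s,D-s)\geq(r-L-1)m/2$. In
particular $0<t\leq2p/m<p$.

If $i+i^*+\delta=s$, the corresponding elements of $A$ and $A^*$ have sum
$-t$. The inequalities for $i$ and $i^*$ then confine $i$ to an open
interval of length $\min(s,D-s,\alpha D,\alpha^*D)\geq Y$. A subinterval of
length $Y<p$ contains at least $Y-1$ integers. Each of the conditions
$m\nmid2i$ and $m\nmid2i^*$ removes at most $2Y/m+1$ of them. Therefore
\[
 R(t)\geq\tfrac{13}{15}Y-3\geq\tfrac25Y+1.
\]
On the other hand, $(L+1)(r-L-1)\geq r/2$ and $mD\geq30p$ give
\[
 \frac t{L+1}\leq\frac{4p(r-L-1)}{mr}=\frac{12pY}{mD}\leq\tfrac25Y.
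\]
Thus $R(t)\geq t/(L+1)+1$.

The values of $t$ belonging to $s_0,\dots,s_{L-1}$ are consecutive, and the
one belonging to $s_L$ is adjacent to them. By induction on $L$,
Lemmas~\ref{lem:sparse} and~\ref{lem:dichotomy} give $N(t)=0$ for
$L=0,\dots,r-2$. Since $R(t)>t$ for $L=0$, Lemma~\ref{lem:binomial}
applies.
\end{proof}

\section{Expansion at the critical points}\label{sec:critical}

In this section $f$ is a function of degree $d<p$ on a curve $X$ of genus
$g_0$. A \emph{chamber} is a connected component of the set of
$\alpha\in(0,1)$ with $\alpha v_P\notin\Z$ for all $P\in S$. The spaces
$W=W(\alpha)$ and $W^*=W(-\alpha)$ depend only on the chamber, which we
fix. By Riemann--Roch,
\begin{equation}\label{eq:chi}
 \dim W+\dim W^*=\chi:=2g_0-2+|S|.
\end{equation}

\subsection{The pairing}
At $P\in S$ choose a formal parameter $t$ with $f=t^{v_P}$, and expand a
differential as $\eta=\sum_i\eta_{P,i}t^i\,dt/t$. Let $\nu$ now be a
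variable. For $\eta,\eta^*$ regular outside $S$, define
\[
 \langle\eta,\eta^*\rangle=\sum_{P\in S}\sum_i
 \frac{\eta_{P,i}\,\eta^*_{P,-i}}{i+v_P\nu}\in k(\nu).
\]

\begin{lemma}\label{lem:zeros}
Let $\omega\in W$, $\omega^*\in W^*$ and $h\geq0$. Let $\Pi\subset\F_p$ be
the set of classes $-i/v_P$ with $v_P>0$ and
$(\alpha-h)v_P<i<\alpha v_P$, so that $|\Pi|\leq dh$.
\begin{enumerate}
\item The function $\langle f^{-h}\omega,\omega^*\rangle$ vanishes at
infinity and has at most simple poles, all in $\Pi$. In particular
$\langle W,W^*\rangle=0$.
\item Suppose that $X_n$ is superspecial, and let $E\subset\F_p$ consist of
the classes $-\ell/n$ with $\ell/n$ in the chamber. If at least $dh$
elements $\nu\notin\Pi$ satisfy $\nu\in E$ and $\nu-h\in E$, then
$\langle f^{-h}W,W^*\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definitions of $W$ and $W^*$, the term indexed by $(P,i)$ vanishes
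unless $(\alpha-h)v_P<i<\alpha v_P$. This proves (1). For $\nu$ as in (2),
the forms $f^{\nu-h}\omega$ and $f^{-\nu}\omega^*$ are exact by
\eqref{eq:exact}, and Lemma~\ref{lem:residue} says that $\nu$ is a zero of
$\langle f^{-h}\omega,\omega^*\rangle$. By (1), a nonzero such function has
fewer than $dh$ zeros in $k$.
\end{proof}

\subsection{Local coefficients}
A \emph{critical point} is a zero $a\notin S$ of $df$. At such a point
choose a formal parameter $z$ with
\[
 f=f(a)(1-z^e),\qquad e=e_a\geq2.
\]
Counting the zeros of $df/f$ shows that there are $\chi$ pairs
$\kappa=(a,b)$ with $0<b<e_a$. We use them to index the coordinates of
$k^\chi$. For $\eta$ regular outside $S$ and $i\geq0$, let
$c_i(\eta)\in k^\chi$ be the vector whose $(a,b)$-coordinate is the
coefficient of $z^{b-1+ei}dz$ in $\eta$ at $a$. Let $\beta$ be the diagonal
matrix with entries $\beta_\kappa=b/e_a$. With
$(x)_i=x(x+1)\cdots(x+i-1)$, put
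\[
 \Lambda_\nu(\eta)=\sum_{i\geq0}\frac{(\beta)_i}{(\nu+1+\beta)_i}\,
 c_i(\eta)\in k[[\nu^{-1}]]^\chi.
\]
From $c_i(f\eta)_\kappa=f(a)(c_i(\eta)-c_{i-1}(\eta))_\kappa$, with
$c_{-1}=0$, we get
\begin{equation}\label{eq:shift}
 \Lambda_\nu(f\eta)_\kappa
 =f(a)\,\frac{\nu+1}{\nu+1+\beta_\kappa}\,\Lambda_{\nu+1}(\eta)_\kappa.
\end{equation}

The map $c_0$ is injective on $W$. Indeed, if $c_0(\omega)=0$, then the
function $\omega/(df/f)$ is regular outside $S$ and has order greater than
$\alpha v_P$ at each $P\in S$. Since $\sum v_P=0$, it is zero. The same
holds for $W^*$.

\begin{lemma}\label{lem:local}
There is an invertible matrix $J$ over $k((\nu^{-1}))$ such that
\[
 \langle\eta,\eta^*\rangle
 =\Lambda_\nu(\eta)^{\mathsf T}J\,\Lambda_{-\nu}(\eta^*)
\]
for all $\eta,\eta^*$ regular outside $S$.
\end{lemma}

\begin{proof}
Put $\nabla_\nu G=dG+\nu G\,df/f$, and let $\theta$ be the derivation with
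$\theta f=f$. The equation $\nabla_\nu G=\eta$ has the unique formal
solution
\[
 G=\sum_{j\geq0}\nu^{-j-1}(-\theta)^j\Bigl(\frac\eta{df/f}\Bigr),
\]
and $\langle\eta,\eta^*\rangle=\sum_{P\in S}\Res_P(G\eta^*)$. The
coefficients of $G$ are rational functions with poles only in $S$ and at
critical points. So $\langle\eta,\eta^*\rangle=\sum_aB_a(\eta,\eta^*)$,
where $B_a(\eta,\eta^*)=-\Res_a(G\eta^*)$.

The form $B_a$ is defined for all $\eta,\eta^*\in k[[z]]dz$. It is
continuous for the $z$-adic and $\nu^{-1}$-adic topologies. For
$H\in k[[z]]$, it vanishes when $\eta=\nabla_\nu H$. By integration by
parts it also vanishes when $\eta^*=\nabla_{-\nu}H$. Taking
$H=(1-z^e)z^j$ with $j\geq0$ shows that, in the first argument,
$z^{j+e-1}dz$ may be replaced by
\[
 \frac{j/e}{\nu+1+j/e}\,z^{j-1}dz.
\]
Hence $\eta$ may be replaced by
$\sum_b\Lambda_\nu(\eta)_{(a,b)}z^{b-1}dz$, and similarly $\eta^*$ with
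$-\nu$. Finally, for $0<b,b'<e$, the value $B_a(z^{b-1}dz,z^{b'-1}dz)$ is
$1/(e\nu)+O(\nu^{-2})$ if $b+b'=e$, and $O(\nu^{-2})$ otherwise. This
matrix is invertible.
\end{proof}

\subsection{The invariance criterion}

\begin{proposition}\label{prop:flat}
Let $h\geq1$ be prime to $p$, and suppose that
$\langle f^{-h}W,W^*\rangle=0$. Let $U$ be the diagonal matrix with entries
$f(a)^h$.
\begin{enumerate}
\item The space $W_0=c_0(W)$ is stable under $U$ and $\beta$.
\item If all $i+\beta_\kappa-\beta_{\kappa'}$ and $i-1+\beta_\kappa$ with
$1\leq i\leq N$ are nonzero in $k$, then $c_i(W)\subseteq W_0$ for
$i\leq N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal W(\nu)$ be the span of $\Lambda_\nu(W)$ over $k((\nu^{-1}))$.
By \eqref{eq:chi}, Lemma~\ref{lem:zeros}(1) and the injectivity of $c_0$,
it is the orthogonal complement of $\Lambda_{-\nu}(W^*)$ with respect to
$J$. It therefore contains $\Lambda_\nu(f^{-h}W)$. Applying
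\eqref{eq:shift} $h$ times and comparing dimensions, we find
\begin{equation}\label{eq:invariance}
 \mathcal W(\nu)=U\Gamma\,\mathcal W(\nu+h),\qquad
 \Gamma=\prod_{j=1}^h\frac{\nu+j}{\nu+j+\beta}
 =1-\frac{h\beta}\nu+O(\nu^{-2}).
\end{equation}
Reduction modulo $\nu^{-1}$ gives $UW_0=W_0$.

Choose a $U$-stable complement $W_1$ of $W_0$. Then $\mathcal W(\nu)$ is
the graph of a map $Z(\nu)=\sum_{i\geq1}Z_i\nu^{-i}$, with
$Z_i:W_0\to W_1$. Let $\beta':W_0\to W_1$ be the map induced by $\beta$; it
commutes with $U$. The terms of order $\nu^{-1}$ in \eqref{eq:invariance}
give
\[
 h\beta'=Z_1-U^{-1}Z_1U.
\]
Conjugation by $U$ is semisimple, so a map of the form $Z-U^{-1}ZU$ that
commutes with $U$ is zero. Hence $\beta'=0$, which proves (1).

We may now take $W_1$ stable under $\beta$ as well. Then
\eqref{eq:invariance} reads $Z(\nu)=U\Gamma Z(\nu+h)\Gamma^{-1}U^{-1}$.
Suppose that $Z_1=\dots=Z_{i-1}=0$. The terms of order $\nu^{-i}$ show that
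$Z_i$ commutes with $U$, and the next terms give
\[
 h\bigl(iZ_i+\beta Z_i-Z_i\beta\bigr)=Z_{i+1}-U^{-1}Z_{i+1}U.
\]
As before, both sides vanish. For $i\leq N$ the hypothesis of (2) gives
$Z_i=0$. So the $W_1$-component of $\Lambda_\nu(\omega)$ is
$O(\nu^{-N-1})$ for every $\omega\in W$. Since $(\beta)_i$ is invertible
for $i\leq N$, the $W_1$-components of $c_1(\omega),\dots,c_N(\omega)$
vanish in turn.
\end{proof}

\section{The case of large exponent}\label{sec:exponent}

\begin{proposition}\label{prop:a}
In case \emph{(a)} of Theorem~\ref{thm:super}, suppose that $y^n=f(x)$ is
superspecial, and put $h=(p+1)/n$. Then $f(a)^h$ is the same for all
critical points $a$, and $f$ is equivalent to one of the polynomials
\eqref{eq:three}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:interval}, $h$ is an integer. Hypothesis (a) says that
$n>2dh$, so $n>d(h+1)$ and $p>2d$. We may assume that $f$ is monic.

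The chambers are the intervals $(j/d,(j+1)/d)$. On the $j$-th one, $W$ is
the space $W^{(j)}=\{P\,dx:\deg P<j\}$. Each chamber contains at least $h$
pairs $\ell/n$, $(\ell+1)/n$. For such a pair, $\nu=p-\ell h$ satisfies
$\nu,\nu-h\in E$ and lies outside $\Pi=\{0,\dots,h-1\}$. The proof of
Lemma~\ref{lem:zeros}(2), with $|\Pi|=h$ in place of $dh$, gives
$\langle f^{-h}W,W^*\rangle=0$. So Proposition~\ref{prop:flat} applies to
$W^{(j)}$ for every $j\leq d-1$.

At a critical point $a$, write $x=a+x_1z+x_2z^2+x_3z^3+\cdots$. The vector
$c_0(dx)$ spans $c_0(W^{(1)})$, so it is an eigenvector of $U$ and of
$\beta$. Its $(a,1)$-coordinate is $x_1\neq0$. Hence $f(a)^h$ and $e=e_a$
do not depend on $a$, and the coordinates with $b\geq2$ vanish.

Suppose that $e\geq3$. Then $x_2=0$, and $c_0(x\,dx)$ has coordinates
$ax_1$ at $(a,1)$ and $x_1^2\neq0$ at $(a,2)$. The plane $c_0(W^{(2)})$ is
$\beta$-stable, so it meets the eigenspace for $2/e$ in a line, and the
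eigenspace for $1/e$ only in the line through $c_0(dx)$. Thus the vectors
$(ax_1)_a$ and $(x_1)_a$ are proportional. There is then a single critical
point, and $f$ is equivalent to $x^d+1$.

Now let $e=2$. Proposition~\ref{prop:flat}(2) applies with $N=1$. We have
\[
 c_0(P\,dx)_a=x_1P(a),\qquad
 c_1(P\,dx)_a=x_1\Bigl(\frac{3x_3}{x_1}P(a)+3x_2P'(a)
 +\frac{x_1^2}2P''(a)\Bigr).
\]
Taking $P=1$ shows that $x_3/x_1$ is independent of $a$. If $d\geq4$,
taking $P=x$ and then $P=x^2$ shows that $x_1^2$ is given by a polynomial
in $a$ of degree at most $2$. Put $\rho_i=f^{(i)}(a)/f''(a)$. Inverting
$f=f(a)(1-z^2)$ gives
\begin{equation}\label{eq:inversion}
 x_1^2=-\frac{2f(a)}{f''(a)},\qquad
 \frac{x_3}{x_1}=-\frac{f(a)}{36f''(a)}\,(5\rho_3^2-3\rho_4).
\end{equation}
If $d=3$, then $f(a)/f''(a)^3$ is the same at both critical points. Their
values of $f''$ are opposite, hence so are their values of $f$, and $f$ is
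equivalent to $x^3+x$.

Let $d\geq4$. By \eqref{eq:inversion}, there are polynomials $Q$ and $M$
with
\begin{equation}\label{eq:ODE}
 f=Qf''+Mf',\qquad\deg Q\leq2,\quad\deg M\leq1,
\end{equation}
and $Q$ is coprime to $f'$. Let $Q_2$ be the coefficient of $x^2$ in $Q$.
Comparing leading terms in \eqref{eq:ODE}, and differentiating it, we get
\begin{gather}
 d(d-1)Q_2+dM'=1,\label{eq:lead}\\
 (1-M')f'=Qf'''+(Q'+M)f''.\label{eq:derived}
\end{gather}
At a critical point, \eqref{eq:derived} and its derivative give
\[
 Q\rho_3=-(Q'+M),\qquad Q\rho_4=1-2M'-Q''-(2Q'+M)\rho_3.
\]
So $Q\cdot(5\rho_3^2-3\rho_4)$ differs by a constant from
$(Q'+M)(2M-Q')/Q$. By \eqref{eq:inversion}, the latter takes the same value
$c$ at all $d-1\geq3$ critical points. Therefore
\begin{equation}\label{eq:factor}
 (Q'+M)(2M-Q')=cQ
\end{equation}
as polynomials. There are three cases.

If $2M=Q'$, then $Q_2=d^{-2}$. After a translation, \eqref{eq:ODE} becomes
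$(x^2-b)f''+xf'=d^2f$. This has at most one monic solution of degree $d$,
because $0^2,\dots,d^2$ are distinct in $k$. For $b=0$ the solution is
$x^d$, which is not squarefree. Otherwise we rescale $x$ so that $b=4$, and
the solution is $\varphi_d$.

If $M=-Q'$, then $d(d-3)Q_2=1$, and \eqref{eq:derived} becomes
$(d-1)(d-2)Q_2f'=Qf'''$. This contradicts the coprimality of $Q$ and $f'$.

In the remaining case $c\neq0$. If $Q'+M$ were constant, \eqref{eq:factor}
would give $Q_2=M'=0$, contrary to \eqref{eq:lead}. So $Q'+M$ has a root.
It is a root of $Q$, hence not of $f'$, and \eqref{eq:derived} forces
$M'=1$. Then $Q_2=-1/d$, the polynomial $2M-Q'$ has degree $1$, and
\eqref{eq:derived} reduces to
\[
 (2M-Q')f'''+cf''=0.
\]
Translate the root of $2M-Q'$ to $0$. Then $f''$ is a monomial, so
$f=x^d+bx+b'$. Writing $M=x+M_0$, we have $Q=-x^2/d+2M_0x$. The coefficient
of $x^{d-1}$ in \eqref{eq:ODE} gives $d(2d-1)M_0=0$, and the constant term
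gives $b'=bM_0=0$. Thus $f$ is equivalent to $x^d+x$.
\end{proof}

\section{Complex multiplication}\label{sec:CM}

The vectors $c_i(\omega)$ are defined in characteristic zero as well. Call
a pair $(X,f)$ \emph{$N$-flat} if, for every chamber, $c_0(W)$ is stable
under $\beta$ and contains $c_i(W)$ for $i\leq N$. Call it \emph{flat} if
this holds for all $N$. These notions do not depend on the choice of the
parameters $z$.

We use the following theorem of Cohen \cite{Cohen} and Shiga--Wolfart
\cite{SW}: an abelian variety $A$ over $\overline\Q$ has complex
multiplication if its normalized period matrix is algebraic, that is, if
$H^{1,0}(A)\subset H^1(A(\C),\C)$ is defined over $\overline\Q$.

\begin{lemma}\label{lem:CM}
Let $(X,f)$ be a flat pair over $\overline\Q$, with $\deg f=d$ and $X_n$
connected. Let $A\subseteq\Jac(X_n)$ be the part on which $\mu_n$ acts
through characters of order greater than $d$. Then $A$ has complex
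multiplication.
\end{lemma}

\begin{proof}
Let $\alpha=\ell/n\in(0,1)$ have denominator greater than $d$, so that it
lies in a chamber. The corresponding eigenspace $H\subset H^1(X_n,\C)$ has
dimension $\chi$, and its $(1,0)$-part is $y^{-\ell}W$. We show that this
subspace is defined over $\overline\Q$.

Choose $\tau\in\C$ with positive real part such that the half-spirals
$t\mapsto f(a)\exp(-\tau t)$, $t\geq0$, from distinct critical values are
disjoint. For each critical point $a$, choose $\tilde a\in X_n$ above it.
The half-spiral has $e=e_a$ lifts $\gamma_j$ starting at $\tilde a$. Near
$\tilde a$ they are given by $z=\zeta_e^jw^{1/e}$, where
$w=1-\exp(-\tau t)$. For $\kappa=(a,b)$, project the chain
$\sum_j\zeta_e^{-jb}\gamma_j$ to the eigenspace dual to $H$. The result
$\delta_\kappa$ is a cycle with algebraic coefficients, because the
character is nontrivial on the stabilizers of the endpoints.

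The $\delta_\kappa$ are the usual Lefschetz thimbles, and they form a basis
of the dual of $H$. Indeed, the complement of the half-spirals in
$\C^\times$ is an annulus. Its preimage in $X$ consists of annuli around
the poles of $f$, on which the local system defined by $f^\alpha$ has no
cohomology.

For $\omega\in W$ we have
\[
 y(\tilde a)^\ell\int_{\delta_\kappa}y^{-\ell}\omega
 =\int_{t=0}^\infty\exp(\alpha\tau t)\,w^{\beta_\kappa-1}
 \Bigl(\sum_{i\geq0}c_i(\omega)_\kappa w^i\Bigr)dw,
\]
where the series is continued analytically along the path. This path in the
$w$-plane is the same for all $\kappa$. By flatness, the annihilator of
$c_0(W)$ in $\overline\Q^\chi$ has a basis of vectors $\lambda$, each
supported on a single value of $\beta_\kappa$, and these vectors annihilate
every $c_i(W)$. Hence the cycles
$\sum_\kappa\lambda_\kappa y(\tilde a)^\ell\delta_\kappa$ annihilate
$y^{-\ell}W$. They are $\chi-\dim W$ independent cycles with algebraic
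coefficients, so they cut out $y^{-\ell}W$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
Consider pairs of genus $g_0$ and degree $d$, together with an ordering of
their zeros, poles and critical points and a choice of the parameters $z$.
The multiplicities have finitely many possible types, so all these pairs
occur in a family over a scheme of finite type over $\Z[1/d!]$. Over this
scheme the spaces $W$ are vector bundles, the $c_i$ are bundle maps, and
$c_0$ is injective on every fibre. The $N$-flat loci therefore form a
decreasing sequence of closed subsets, which is constant from some $N$ on.

Only finitely many primes carry a vertical component of the flat locus. So
there is $p_0>18d$, depending only on $g_0$ and $d$, such that for $p>p_0$
every $N$-flat pair over $k$ lifts, within the family, to a flat pair over
$\overline\Q$. We enlarge $p_0$ so that the hypothesis of
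Proposition~\ref{prop:flat}(2) holds for $p>p_0$.

If $\chi=0$, then $X_n$ is rational and there is nothing to prove.
Otherwise $2g(X_n)-2\geq n-2d$. For $c$ large, Ekedahl's bound then forces
$p>p_0$.

A chamber has length at least $d^{-2}$. So the set $E$ of
Lemma~\ref{lem:zeros} contains an arithmetic progression of
$K=\min(p,\lceil n/d^2\rceil-1)$ distinct elements of $\F_p$, and
$K^2>18dp$ for $c$ large. By the three-distance theorem \cite{Sos}, the $K$
gaps between these points on the circle $\mathbb R/p\Z$ have at most three
lengths. Some length $h$ occurs at least $K/3$ times, and $h\leq3p/K<p$.
Since $K/3>2dh$, Lemma~\ref{lem:zeros}(2) applies. By
Proposition~\ref{prop:flat}, the pair $(X,f)$ is $N$-flat.

Lift it to a flat pair $(\mathcal X,\tilde f)$ over $\overline\Q$. The
zeros and poles remain distinct in the reduction and $p\nmid n$, so
$\mathcal X_n$ has good reduction $X_n$. Lemma~\ref{lem:CM} provides $A$.
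Its complement $B$ is generated by the Jacobians of the curves
$\mathcal X_{n'}$ with $n'\mid n$ and $n'\leq d$, so its dimension is
bounded in terms of $g_0$ and $d$.
\end{proof}

\section{The three families}\label{sec:families}

It remains to decide when the polynomials \eqref{eq:three} give
superspecial curves. Many cases are known; see \cite{Valentini,DTT,TT} and
the references there. We include a proof in the range that we need.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}ll@{}}
\toprule
$f$ & condition\\
\midrule
$x^d+1$ & $n\mid p+1$ and $d\mid p+1$\\
$x^d+x$ & $n(d-1)\mid p+1$, or else $n\mid d+1$ and $p\equiv d\pmod{n(d-1)}$\\
$\varphi_d(x)$ & $2n\mid p+1$ and $p\equiv\pm1\pmod{2d}$\\
\bottomrule
\end{tabular}
\caption{The superspecial curves $y^n=f(x)$ in Theorem~\ref{thm:super}.}
\label{tab:complete}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
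Suppose that a condition in the table holds, and put $h=(p+1)/n$. The
Hermitian curve has the models $v^{p+1}=w^{p+1}+1$ and $v^{p+1}=w^p+w$. In
the order of the table, it maps onto $y^n=f(x)$ by
\begin{align*}
 (x,y)&=(w^c,v^h), & c&=(p+1)/d,\\
 (x,y)&=(w^c,w^{c/n}v^h), & c&=(p+1)/(d-1),\\
 (x,y)&=(w^c,w^{(c-1)/n}v^h), & c&=(p-1)/(d-1),\\
 (x,y)&=(w^c+w^{-c},(v^2/w)^{h/2}), & c&=(p\pm1)/(2d).
\end{align*}
The first model is used when $c$ involves $p+1$, and the second when it
involves $p-1$. So the curve is maximal over $\F_{p^2}$, and hence
superspecial.

Conversely, let the curve be superspecial. Then $h=(p+1)/n$ is an integer,
and by Propositions~\ref{prop:b} and~\ref{prop:a} we may assume that $f$ is
one of \eqref{eq:three}. We have $n>2d$ in case (a) and $d\geq30$ in case
(b). In both cases $p$ is odd and $1<d\lfloor n/2\rfloor/n\leq d/2$.

\smallskip\noindent\emph{The polynomial $x^d+1$.}
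Apply Lemma~\ref{lem:dual} to $\mu_d\times\mu_n$, with
$\ell=\lfloor n/2\rfloor$. Multiplication by $-p$ preserves
$\{1,\dots,d_\ell\}\subset\Z/d\Z$, so $d\mid p+1$ by
Lemma~\ref{lem:interval}(1).

\smallskip\noindent\emph{The polynomial $x^d+x$.}
The critical values form a coset of $\mu_{d-1}$, so in case (a)
Proposition~\ref{prop:a} gives $d-1\mid h$. Let $d\geq30$. The group
$\mu_{n(d-1)}$ acts by $(x,y)\mapsto(\zeta^nx,\zeta y)$, and
$x^{i-1}y^{-\ell}dx$ has weight $ni-\ell$. By Lemma~\ref{lem:dual}, the map
$i\mapsto-pi+h\ell$ permutes
$I_\ell=\{1,\dots,d_\ell\}\subset\Z/(d-1)\Z$. All congruences in the rest
of this case are modulo $d-1$.

For $n/4\leq\ell\leq3n/4$ we have $2\leq d_\ell\leq d-3$. Since
$|I_\ell\cap(I_\ell+p)|=|I_\ell\cap(I_\ell+1)|=d_\ell-1$, it follows that
$p\equiv\pm1$. If $p\equiv-1$, then $h\ell\equiv0$ for these $\ell$, and
$hn\equiv0$. So $h\equiv0$.

If $p\equiv1$, then $hn\equiv2$, and $h\ell\equiv\lceil\ell d/n\rceil$
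whenever $I_\ell$ is nonempty and proper. For $n<d$ take $\ell=1$. The
integer $n\lceil d/n\rceil\equiv2$ lies in $[d,2d-2]$, so it equals $d+1$.
For $n\geq d$ take three consecutive values of $\ell$ near $n/2$. The two
increments of $\lceil\ell d/n\rceil$ lie in $\{0,1\}$ and are congruent to
$h\not\equiv0$. So both are $1$, which gives $h\equiv1$, $n\equiv2$ and
$n<2d$; thus $n=d+1$. In either case $n\mid d+1$ and $h\equiv(d+1)/n$,
which is the second condition in the table.

\smallskip\noindent\emph{The polynomial $\varphi_d$.}
Let $0<\ell<n$, $\alpha=\ell/n$ and $\nu=p-\ell h$. Write $\|\cdot\|$ for
the distance to $2d\Z$. We claim that
\begin{equation}\label{eq:far}
 \|pj-d\nu\|\geq\alpha d\qquad(0<j<(1-\alpha)d).
\end{equation}
Otherwise $pj=d\lambda+i$ with $\lambda\equiv\nu\pmod2$ and
$0<|i|<\alpha d$. Then $|\lambda|<p(1-\alpha)+\alpha<\nu+2$, so $z^{pj}$
has a nonzero coefficient in $(z^i-z^{-i})(z^d+z^{-d})^\nu$. This
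contradicts \eqref{eq:exact}.

Next, $h$ is even. In case (a) this follows from Proposition~\ref{prop:a},
since $2$ and $-2$ are critical values. If $d\geq30$ and $h$ were odd,
choose an odd $\ell$ with $1/4\leq\alpha\leq2/3$. Then $\nu$ is even, and
\eqref{eq:far} gives $\|pj\|\geq d/4$ for $1\leq j\leq9$. But one of these
nine numbers is at most $d/5$, by the pigeonhole principle.

Finally take $\ell=\lceil n/2\rceil$ and put $\rho=(1-\alpha)d$, so that
$1<\rho\leq d/2$. Now $\nu$ is odd, and \eqref{eq:far} gives
$\|pj\|\leq\rho$ for $0<j<\rho$. If the odd number $\|p\|$ were at least
$3$, the least $j$ with $j\|p\|>\rho$ would satisfy $j<\rho$ and
$j\|p\|\leq2\rho\leq d$, a contradiction. Hence $p\equiv\pm1\pmod{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
By Ekedahl's bounds, $p$ is odd and $C$ has $2g+2\leq p+1$ branch points.
Let $G\subset\PGL_2(k)$ be the quotient of $\Aut(C)$ by the hyperelliptic
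involution. If $G$ has an element of order $p$, the branch points consist
of its fixed point and one further orbit. Then $C$ is isomorphic to
$y^2=x^p+x$, a quotient of the Hermitian curve.

Otherwise $G$ is cyclic, dihedral or of order at most $60$. The hypothesis
and $g<p/2$ give $|G|>60$, so $G$ has an element of order
$m\geq|\Aut(C)|/4$. Move its fixed points to $0$ and $\infty$. Then $C$ has
an equation $y^2=F_0(x^m)$ or $y^2=xF_0(x^m)$ of degree $d\geq2g+1$. Since
$m(d-1)\geq g|\Aut(C)|/2\geq30p$, Proposition~\ref{prop:b} applies, and its
proof shows that $F_0$ is a binomial. The covering comes from
Theorem~\ref{thm:super}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $p\equiv3\pmod8$ and $d=(p+1)/4>25$. The maps above show that
$C:y^2=\varphi_d(x)$ is maximal over $\F_{p^2}$. It has genus $(p-3)/8$ and
the automorphism $(x,y)\mapsto(-x,\sqrt{-1}\,y)$, so
$g|\Aut(C)|\geq(p-3)/2$.

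Yet $C$ is not one of the curves in Theorem~\ref{thm:hyper}. In this genus
those are given by $x^d+1$, $x^{d+1}+1$ and $x^d+x$. For the first, $G$ is
cyclic of odd order, whereas for $C$ it contains an involution. For the
other two, $G$ has an element of order $d+1$ or $d-1$. The automorphisms of
a maximal curve are defined over $\F_{p^2}$, because Frobenius acts on its
Jacobian as a scalar. So this order would divide $p^2-1$ or $p^2+1$, which
is impossible for $p=4d-1$ and $d>25$.
\end{remark}

\end{document}
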